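# Tiny Pointers from One Witness Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Conway, Farach-Colton, Kuszmaul, and Tagliavini determined how far a pointer into an $n$-slot array can be compressed when the key that owns it is known. At load factor $1-\delta$, the optimal size is $\Theta(\log\log\log n+\log\delta^{-1})$ bits if all pointers have the same size, and $\Theta(1+\log\delta^{-1})$ expected bits if sizes may vary. We give short, self-contained proofs of both results.

- Both upper bounds come from one table, with two hash functions and a first-fit rule. Its analysis is a single union bound over witness trees.
- Both lower bounds come from one inequality, which says that two random keys often want the same slot.

The only probabilistic tools are the Markov, Chernoff, and Cauchy–Schwarz inequalities. The table runs in worst-case constant time, and it improves the tail bound on pointer size from doubly to triply exponential.

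## 1 Introduction

How much machinery does it take to shrink a pointer? Bender et al. [3] showed that far fewer than $\log n$ bits suffice to address an array of $n$ slots, provided that the pointer is decoded together with the key that owns it. They call such a pointer a ***tiny pointer***, and the structure that hands them out a ***dereference table***. Their main result is the optimal tradeoff between pointer size and load factor, for both fixed-size and variable-size pointers.

**Where is the difficulty?** Each key has a list of candidate slots, and its pointer says which one it received. A key can be freed and allocated again, always with the same list. By then the state of the table depends on that list, so we cannot treat the candidates as fresh random choices.

The proof in [3], which is the only one we know of, handles this in several stages. A lemma proved with Talagrand's inequality bounds the overflow from a table of large buckets. For fixed-size pointers, the overflow goes to a two-choice table, which is analyzed by citing a theorem of Woelfel [10]. For variable-size pointers, it goes to a different structure, made of containers that each have a hierarchy of tables, counters, and overflow arrays. The two lower bounds use, respectively, a potential function and a theorem of Vöcking [9].

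**This paper.** We reprove the four theorems that make up the tradeoff, in the same model and without any of those ingredients. Our Theorems 1–4 are numbered to match the arXiv version of [3]. We do not revisit that paper's applications, or the auxiliary bound on sums of pointer sizes that they use.

### 1.1 Results: One Table for Both Upper Bounds

We arrange the slots into buckets at the nodes of a forest of shallow binary trees. Leaves have $\Theta(\delta^{-3})$ slots, and all other nodes have $O(1)$ slots. A key hashes to two leaves and climbs toward the roots, *switching between the two paths at every step*. It stops at the first bucket that has room.

Both upper bounds follow from one estimate (Lemma 1): a key finds its bucket at height $\ell$ full with probability doubly exponentially small in $\ell$. Trees of height $\log\log n$ are therefore enough. Writing down the height takes $\log\log\log n+O(1)$ bits at worst and $O(1)$ bits on average.

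**Relationship to earlier hashing schemes.** The design combines known ideas. Large single-choice buckets backed by a small overflow structure are used in [1, 3, 4]. First-fit over geometrically shrinking levels goes back to Broder and Karlin [5], and [3] packs such levels into machine words to get constant time. The closest layout is that of Patel, Persiano, and Yeo [8], who let two-choice bins share storage along the paths of shallow trees to achieve $O(n)$ space. Alternating between the paths resembles Vöcking's always-go-left rule [9].

**Relationship to earlier analyses.** Our argument is a witness-tree argument in the tradition of Cole et al. [6, 7], Vöcking [9], and Woelfel [10]. From that work we take the principle that a witness either grows into a large tree or contains many cycles. The observation here is that the large buckets can serve as the *leaves* of the witness. One Chernoff bound at those leaves pays for the entire union bound, so we never have to count the keys that overflow.

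### 1.2 Results: One Inequality for Both Lower Bounds

For the lower bounds, we watch the candidate slots of a random key that takes no part in the workload. Lemma 2 shows that other keys take those slots at a rate inversely proportional to the number of free slots. Comparing this with the rate at which deletions return them gives $\Omega(\log\delta^{-1})$. Following the process without deletions, until no candidate is left, gives $\log\log\log n-O(1)$.

The first argument borrows from [3] its workload and the idea of charging insertions to deletions. The second uses the phase-by-phase squaring familiar from the lower bounds of Azar et al. [2] and Vöcking [9].

## 2 Preliminaries

We use the model of [3]. Logarithms are base 2.

**Operations.** A dereference table manages $n$ slots on behalf of keys from a universe $\mathcal U$.

- $\mathrm{Allocate}(x)$ either reserves a free slot for $x$ and returns a bit string $p$, or fails.
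- $\mathrm{Dereference}(x,p)$ returns the index of that slot.
- $\mathrm{Free}(x,p)$ releases the slot.

**Guarantees.** No two keys hold the same slot at once. The value of $\mathrm{Dereference}(x,p)$ is determined by $x$, $p$, the table's parameters, and its random bits. The table may keep $O(n)$ bits of metadata, and time is measured on a RAM with words of $\Omega(\log n)$ bits.

**Load factor and failures.** A key is ***live*** from a call to Allocate until the matching call to Free. This applies even if the allocation fails, in which case the Free does nothing. A live key may not be allocated again. Load factor $1-\delta$ means that up to
$$N=\lfloor(1-\delta)n\rfloor$$
keys may be live at once.

The sequence of operations is independent of the table's random bits. It may be arbitrarily long, and it may reuse keys arbitrarily often. Bounds on failure probability and pointer size apply to each allocation in each such sequence. A failed allocation has pointer size zero.

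**Hashing and independence.** As in [3], hash functions are fully random and take constant time to evaluate. We need one form of the Chernoff bound. If $Z$ is a sum of independent indicators, $0<\varepsilon<1$, and $\mathbb E[Z]\le(1-\varepsilon)a$, then
$$\Pr[Z\ge a]\le\big((1-\varepsilon)e^{\varepsilon}\big)^a\le e^{-\varepsilon^2a/2}.\tag{1}$$
This is Markov's inequality applied to $(1-\varepsilon)^{-Z}$.

## 3 Upper Bounds for Fixed-Size and Variable-Size Pointers

This section builds one table that proves the following two theorems. Fix an integer $c\ge1$. Hidden constants in the upper bounds depend only on $c$.

**Theorem 1.** *For every $\delta\in(0,1)$, some dereference table with load factor $1-\delta$ performs every operation in worst-case constant time, fails on each allocation with probability at most $n^{-c}$, and uses pointers of a fixed size, at most*
$$\log\log\log n+O(1+\log\delta^{-1}).$$

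**Theorem 2.** *The same load factor, time, and failure probability can be achieved with pointers of size $P+O(1+\log\delta^{-1})$, where*
$$\Pr[P\ge j]\le 2^{-2^{2^{j-1}}}\le 2^{-2^j}\qquad\text{for every integer } j\ge1.$$
*The expected pointer size is therefore $O(1+\log\delta^{-1})$.*

**Choosing the bucket sizes.** Let $K$ be a sufficiently large constant, depending on $c$, and set
$$b=4c+17,\qquad B=\lceil K\delta^{-3}\rceil .$$
Since $\delta\ge B^{-1/3}$ and $K$ is large, we have
$$B\ge16,\qquad b\le\delta B/4,\qquad \delta^2B\ge B^{1/3}\ge 8(c+4)\ln B.\tag{2}$$

If $B>n^{1/5}$, ordinary pointers already have $O(\log B)=O(1+\log\delta^{-1})$ bits. We then treat the whole array as one bucket, managed as described below, and both theorems hold with $P=0$. So assume that $B\le n^{1/5}$. In particular, $n\ge K^5$ is large.

**Constructing the dereference table.** Let $L$ be the least integer with $B^{2^L}\ge n$. Then
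$$n\le B^{2^L}\le n^2,\qquad\text{and hence}\qquad 2^{L+1}\le\log n.\tag{3}$$
Let $m$ be the largest multiple of $2^L$ with $m(B+b)\le n$. Take a forest of complete binary trees of height $L$, with $m$ leaves in total. Each leaf is a bucket of $B$ slots, and each internal node is a bucket of $b$ slots. There are fewer than $m$ internal nodes, so the buckets fit in the array.

Two independent hash functions $h_0,h_1$ map keys to uniformly random leaves. For $0\le i\le L$, define
$$v_i(x)=\text{the ancestor at height } i \text{ of the leaf } h_{i\bmod 2}(x).$$
A leaf counts as its own ancestor, so $v_0(x)=h_0(x)$.

> $\mathrm{Allocate}(x)$:
> 1. Find the least $i$ for which $v_i(x)$ is not full. If there is none, fail.
> 2. Reserve any free slot in $v_i(x)$.
> 3. Return the slot's offset within the bucket, together with $i$.

We lay out the buckets in order of height, and number each height from left to right starting at zero. Then $v_i(x)$ is bucket $\lfloor h_{i\bmod2}(x)/2^i\rfloor$ of height $i$. Thus Dereference takes constant time and does not read the state of the table.

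**Load on the leaves.** We have $m\ge n/(2B)-\log n\ge n^{4/5}/3$ and $\delta\ge n^{-1/15}$, so $2^L\le\delta m/4$. By the choice of $m$,
$$n<(m+2^L)(B+b)\le(1+\delta/4)^2mB.$$
Since $(1-\delta)(1+\delta/4)^2\le1-\delta/2$, we obtain
$$N/m\le(1-\delta/2)B,\qquad N/m^2\le B/m\le 3n^{-3/5}.\tag{4}$$

**Implementing operations in constant time.** By (3), a tree has fewer than $\log n$ nodes. For each tree we keep a bitmap of its non-full buckets, ordered by height. For each position of a leaf within a tree and each $\sigma\in\{0,1\}$, we precompute a mask that selects the leaf's ancestors at heights of parity $\sigma$.

Masking the bitmap of the tree containing $h_\sigma(x)$ and taking the first set bit gives the least $i\equiv\sigma\pmod 2$ for which $v_i(x)$ is not full. Doing this for both values of $\sigma$ implements Step 1. The first set bit and its height can be found in constant time with lookup tables of $o(n)$ bits.

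For Step 2, cut each bucket into groups of $\lceil\log n\rceil$ slots, the last possibly smaller, and keep a bitmap of the free slots in each group. A bucket with several groups also keeps a stack of its non-full groups. Allocate uses the top group and pops it if it fills. Free pushes the slot's group if that group was full. Each update changes $O(1)$ words, including the tree's bitmap, and the metadata takes $O(n)$ bits in total.

**Probability that a bucket is full.** The analysis needs just one fact, whose proof we give in Section 5.

**Lemma 1.** *Fix a call to $\mathrm{Allocate}(x)$ and a height $0\le\ell\le L$. The probability that $v_\ell(x)$ is full just before the call is at most $B^{-c2^\ell}$.*

**Deriving the theorems.** The two theorems differ only in how the height is written down.

*Proof of Theorem 1.* An allocation can fail only if $v_L(x)$ is full. By Lemma 1 and (3), this has probability at most $n^{-c}$. Write the offset with $\lceil\log B\rceil=O(1+\log\delta^{-1})$ bits, and the height with $\lceil\log(L+1)\rceil\le\log\log\log n+1$ bits. ∎

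*Proof of Theorem 2.* Write the offset as before, followed by the height $i$ in binary without leading zeros. Height zero is the empty string. Let $P$ be the length of this second field.

If $P\ge j\ge1$, then $i\ge2^{j-1}$, so $v_\ell(x)$ was full for $\ell=2^{j-1}-1$. This is impossible if $\ell\ge L$. Otherwise, by Lemma 1, it has probability at most
$$B^{-c2^\ell}\le4^{-2^\ell}=2^{-2^{2^{j-1}}}.\qquad∎$$

## 4 Lower Bounds

We now show that both tradeoffs are optimal, regardless of running time or metadata.

Throughout this section, $n$ is large and the load factor is $1-\delta=\Omega(1)$. For an arbitrary constant $\gamma\in(0,1]$, we assume that $|\mathcal U|\ge n^{1+\gamma}$ and that each allocation fails with probability at most $n^{-\gamma}$. We also take $\delta\ge1/n$. For smaller $\delta$, the case $\delta=1/n$ gives $\Omega(\log n)$, which ordinary pointers match.

**Theorem 3.** *If every pointer has expected size at most $s$, then $s=\Omega(1+\log\delta^{-1})$.*

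**Theorem 4.** *If every pointer has size at most $s$, then $s\ge\log\log\log n-O(1)$ and $s=\Omega(\log\log\log n+\log\delta^{-1})$.*

**Random requests and a test key.** A ***request*** draws a uniformly random key and calls Allocate on it, unless that key is already live. The request is ***void*** if it obtains no slot. Our workloads never have more than $N$ live keys, so each request is void with probability at most
$$\eta=2n^{-\gamma}.$$

Declare some set of $d$ bit strings to be ***short***, and let
$$C(y)=\{\mathrm{Dereference}(y,p): p\text{ is short}\}.$$
This set has at most $d$ slots and does not change over time. Let $x$ be a uniformly random ***test key***, independent of the table and the workload. A request ***hits*** $x$ if it takes a slot in $C(x)$.

The ***state*** before a request consists of all the table's random bits and the workload so far. For every key, the state determines what would happen if the request drew that key.

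**Lemma 2.** *Consider a request, and let $F$ be the number of free slots just before it. Let $A$ be a set of keys, determined by the state, each of which would receive a short pointer if drawn. Then*
$$\Pr[x\in A\text{ and the request hits }x]\ge\frac{\Pr[x\in A]^2}{\mathbb E[F]}.$$

*Proof.* Condition on the state. For each free slot $u$, let $a_u$ be the fraction of all keys that lie in $A$ and would receive $u$. Let $a=\sum_u a_u=|A|/|\mathcal U|$.

If $x$ and the drawn key both lie in $A$ and would both receive $u$, then $u\in C(x)$ and the request hits $x$. The conditional probability is therefore at least $\sum_u a_u^2\ge a^2/F$, by Cauchy–Schwarz. Averaging over states, Cauchy–Schwarz also gives $\mathbb E[a^2/F]\ge\mathbb E[a]^2/\mathbb E[F]$. ∎

**Running out of candidates.** Without deletions, the hits accumulate until some keys have no candidate left.

**Lemma 3.** *Let $1\le d<N$, $\tau=\lfloor(N-1)/d\rfloor$, and $\kappa=\tau/(4dn)$. Make $N$ requests to an empty table. If each receives a short pointer with probability at least $1-\varepsilon$, then $\varepsilon\ge\kappa^{2^d}$.*

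*Proof.* Split the first $d\tau$ requests into $d$ phases of length $\tau$. Let $A_j$ be the set of keys $y$ for which $C(y)$ has at most $d-j$ free slots after $j$ phases, and let $\beta_j=\Pr[x\in A_j]$. Then $\beta_0=1$. Also $\beta_d\le\varepsilon$, because request $d\tau+1$ cannot receive a short pointer if it draws a key of $A_d$.

Suppose that $j<d$ and $\beta_j\ge2\varepsilon$. For a request in phase $j+1$, apply Lemma 2 to the keys of $A_j$ that would receive a short pointer. It shows that
$$\Pr[x\in A_j\text{ and the request hits }x]\ge\frac{(\beta_j-\varepsilon)^2}{n}\ge\frac{\beta_j^2}{4n}.$$
The test key is hit at most $d$ times. If it lies in $A_j$ and is hit during this phase, then it lies in $A_{j+1}$. Summing over the phase gives $d\beta_{j+1}\ge\tau\beta_j^2/(4n)$, that is,
$$\beta_{j+1}\ge\kappa\beta_j^2 .$$

Now suppose that $\varepsilon<\kappa^{2^d}$. Since $\kappa\le1/4$, induction gives $\beta_j\ge\kappa^{2^j-1}>2\varepsilon$ for all $j\le d$. This contradicts $\beta_d\le\varepsilon$. ∎

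*Proof of Theorem 3.* First let only the empty string be short. By Markov's inequality, Lemma 3 applies with $d=1$ and $\varepsilon=s+\eta$. Here $\kappa=\Omega(1)$, so $s=\Omega(1)$.

Next let the strings of length at most $2s$ be short, so that $d<2^{2s+1}$. By Markov's inequality, each request receives a short pointer with probability at least $1/2-\eta\ge1/3$.

Make $N$ requests, and then run $N$ rounds. Each round retires one of the $N$ outstanding requests uniformly at random, freeing whatever it allocated, and then makes a new request. We bound the expected number of hits during these rounds in two ways.

A round releases a slot of $C(x)$ with probability at most $d/N$. The number of hits exceeds the number of such releases by at most $d$. So the expected number of hits is at most $2d$.

On the other hand, each request is void with probability at most $\eta$, even conditioned on the retirement choices. Just before each new request, we therefore have
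$$\mathbb E[F]\le n-(1-\eta)(N-1)\le\delta n+2+\eta n\le(\delta+2\eta)n\le5\delta^\gamma n.$$
Apply Lemma 2 to the set of all keys that would receive a short pointer. Each round hits $x$ with probability at least $1/(45\delta^\gamma n)$.

It follows that $2d\ge N/(45\delta^\gamma n)=\Omega(\delta^{-\gamma})$, so $s\ge(\gamma/2)\log\delta^{-1}-O(1)$. Together with $s=\Omega(1)$, this proves the theorem. ∎

*Proof of Theorem 4.* Let the strings of length at most $s$ be short, so that $d<2^{s+1}$. If $d\le\log\log n$, then Lemma 3 applies with $\varepsilon=\eta$ and $\kappa=\Omega(1/d^2)$. Taking logarithms gives
$$2^d\cdot O(1+\log d)\ge\gamma\log n-1.$$
Thus, in all cases, $d\ge(1-o(1))\log\log n$, and so $s\ge\log\log\log n-O(1)$. Combining this with Theorem 3 gives the second bound. ∎

## 5 Dynamic Balls and Bins

It remains to prove Lemma 1. The idea is to explain a full bucket by looking back in time. A key occupies a bucket at height $i\ge1$ only because, when it arrived, it found a full bucket at height $i-1$ on its *other* path. Following two occupants from each bucket, we either reach $2^\ell$ distinct full leaves or find many keys that lead back to trees we have already seen. Both outcomes are unlikely.

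Let the allocation in the lemma be for key $x_1$ at time $t_1$. Set
$$k=2^{\ell+1}-1,\qquad R=B^{2^\ell}.$$
By (2) and (3), we have $k\le\log n$ and $k\le R\le n^2$. Our goal is a probability bound of $R^{-c}$.

**Traces.** Number the positions of a complete binary tree of height $\ell$ as $1,\dots,k$ in heap order. Position $j$ has height $\ell_j=\ell-\lfloor\log j\rfloor$ and, if $j\ge2$, parent $\pi(j)=\lfloor j/2\rfloor$. Let $S(t)$ be the set of keys that are live just before time $t$.

A ***trace*** is a sequence of distinct keys $x_1,\dots,x_r$, with $1\le r\le k$, that starts with our key $x_1$ and satisfies
$$x_j\in S(t_{\pi(j)})\qquad\text{for }2\le j\le r.$$
Here $t_j$ is defined recursively as the time of the last call to $\mathrm{Allocate}(x_j)$ before $t_{\pi(j)}$. Note that $x_j\notin S(t_j)$ for every $j$.

Traces depend only on the operation sequence, and not on the hash functions. There are at most $N^{r-1}$ traces of length $r$, however long that sequence is.

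Given a trace, write $u_j=v_{\ell_j}(x_j)$, and call a key an ***outsider*** if it is not in the trace. A key $y$ ***touches*** the trees of the forest that contain $h_0(y)$ and $h_1(y)$. A trace touches the trees that its keys touch. We call the trace

- ***linked*** if $v_{\ell_j+1}(x_j)=u_{\pi(j)}$ for all $2\le j\le r$;
- ***heavy*** if $r=k$, the leaves $u_{2^\ell},\dots,u_k$ are distinct, and for each $2^\ell\le j\le k$ at least $B$ outsiders $y\in S(t_j)$ have $h_0(y)=u_j$;
- ***tangled*** if $r<k$ and at least $b-1$ outsiders $y\in S(t_{\pi(r+1)})$ have both $h_0(y)$ and $h_1(y)$ in trees touched by the trace.

**Claim 1.** *If $u_1$ is full just before $t_1$, then some linked trace is heavy or tangled.*

*Proof.* Write $T_j$ for the tree containing $u_j$. Take a longest linked trace $x_1,\dots,x_r$ such that

1. each $u_j$ is full just before $t_j$; and
2. for each $j\ge2$, none of $x_1,\dots,x_{j-1}$ touches $T_j$.

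Such a trace exists, since $x_1$ alone qualifies. By the second condition, the trees $T_1,\dots,T_r$ are distinct, and $x_1$ touches only $T_1$ among them. For $j\ge2$, the key $x_j$ touches exactly $T_j$ and $T_{\pi(j)}$, because consecutive heights use different hash functions. So the only keys of the trace that can touch $T_j$ are $x_j$, $x_{2j}$, and $x_{2j+1}$.

Let $O_j\subseteq S(t_j)$ be the set of keys occupying $u_j$ just before $t_j$. They all touch $T_j$, and $x_j$ is not among them. Therefore
$$\text{every key of }O_j\text{ is an outsider, except possibly }x_{2j}\text{ and }x_{2j+1}.\tag{5}$$

Suppose that $r=k$. A position $j\ge2^\ell$ has no children, so $O_j$ consists of $B$ outsiders $y$, each with $h_0(y)=u_j$. These leaves lie in distinct trees, so the trace is heavy.

Suppose instead that $r<k$. Let $j=r+1$, and consider any of the $b$ keys $y\in O_{\pi(j)}$. Its last allocation before $t_{\pi(j)}$ placed it in $u_{\pi(j)}$, at height $\ell_j+1$. Hence $v_{\ell_j}(y)$ was full just before that allocation.

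If the trace did not touch the tree containing $v_{\ell_j}(y)$, then $y$ would be an outsider, and setting $x_j=y$ would give a longer linked trace satisfying both conditions. So the trace touches that tree. It also touches $T_{\pi(j)}$, which contains $v_{\ell_j+1}(y)$. Thus both $h_0(y)$ and $h_1(y)$ lie in touched trees.

Finally, $j$ is a child of $\pi(j)$ that the trace has not filled. By (5), at least $b-1$ keys of $O_{\pi(j)}$ are outsiders, so the trace is tangled. ∎

**Claim 2.** *For each $r\le k$, the expected number of linked traces of length $r$ is at most $R^3$.*

*Proof.* Fix a trace, and reveal the hash values of its keys in order. The keys are distinct, so the $j$-th link holds with conditional probability $2^{\ell_j+1}/m$. There are at most $N^{r-1}$ traces, and $N/m\le B$ by (4). The expectation is therefore at most
$$\prod_{j=2}^{r}B\,2^{\ell_j+1}\le\prod_{j=2}^{k}B\,2^{\ell_j+1}\le B^{2\cdot2^\ell}\,2^{4\cdot2^\ell}\le R^3.$$
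Here we used $\sum_j(\ell_j+1)\le\sum_{i\ge0}(i+1)2^{\ell-i}=4\cdot2^\ell$ and $B\ge16$. ∎

**Claim 3.** *Fix a trace, and condition on the hash values of its keys. The probability that it is heavy or tangled is at most $R^{-(c+4)}$.*

*Proof.* The conditioning fixes the buckets $u_j$ and the touched trees. The hash values of the outsiders remain independent and uniform.

If $r=k$, the trace cannot be tangled. Let $Z$ count the outsiders $y$ for which some $j\ge2^\ell$ has $y\in S(t_j)$ and $h_0(y)=u_j$. This is a sum of independent indicators, and by (4),
$$\mathbb E[Z]\le2^\ell N/m\le(1-\delta/2)\,2^\ell B.$$
A heavy trace has $Z\ge2^\ell B$, since its leaves are distinct. By (1) and (2), this has probability at most
$$\exp(-\delta^2\,2^\ell B/8)\le R^{-(c+4)}.$$

If $r<k$, the trace cannot be heavy. It touches at most $2k$ trees, which together have at most $2k\cdot2^L\le\log^2n$ leaves. Take a union bound over the sets of $b-1$ outsiders in $S(t_{\pi(r+1)})$. By (4), and since $n$ is large, the trace is tangled with probability at most
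$$\left(\frac{N\log^4n}{m^2}\right)^{b-1}\le n^{-(b-1)/2}=n^{-2(c+4)}\le R^{-(c+4)}.\qquad∎$$

*Proof of Lemma 1.* Whether a trace is linked depends only on the hash values of its own keys. Claims 1–3 and a union bound over traces therefore give
$$\Pr[v_\ell(x_1)\text{ is full just before }t_1]\le k\cdot R^3\cdot R^{-(c+4)}\le R^{-c}=B^{-c2^\ell}.\qquad∎$$
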